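\documentclass[12pt]{article}
\usepackage{amssymb, amsmath, amsthm, amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{expl}[theorem]{Example}
\newcommand\ex{\mathrm{ex}}
\newcommand\cost{\mathrm{cost}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cM{\mathcal{M}}

\title{Extremal graphs for blow-ups with small cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The \emph{blow-up} $H^{p+1}$ of a graph $H$ arises by extending every edge of $H$ to a clique of order $p+1$, using separate new vertices for each edge. Liu found the extremal graphs for blow-ups of cycles and of certain trees. Later work settled all non-bipartite $H$ for $p>\chi(H)$ and all trees for $p\ge3$. We go below both thresholds. For $p=\chi(H)$ and large $n$ we find the extremal graphs for every regular non-bipartite $H$, and for all but finitely many non-bipartite $H$ of any given maximum degree. If $H$ is also critical, the same holds for $p=\chi(H)-1\ge3$. This settles complete graphs for every $p$. For every tree $T$ we determine the extremal number of $T^3$ up to a constant, and we find the constant for all but finitely many trees of any given maximum degree. Examples show that the formulas for larger $p$ do not always extend.
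\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $e(G)$, $\Delta(G)$, $\chi(G)$, $\alpha(G)$ and $\nu(G)$ for the number of edges, maximum degree, chromatic number, independence number and matching number of $G$. The star with $k$ edges is $S_k$, the edgeless graph on $m$ vertices is $I_m$, and $K_p(m)$ is the complete $p$-partite graph with classes of size $m$. The \emph{Tur\'an graph} $T_{n,p}$ is the balanced complete $p$-partite graph on $n$ vertices. The join of $G$ and $G'$ is $G\otimes G'$, and $H(n,p,s)=K_{s-1}\otimes T_{n-s+1,p}$.

For a graph or a family of graphs $L$, the \emph{extremal number} $\ex(n,L)$ is the largest size of an $L$-free graph on $n$ vertices, and the graphs attaining it are \emph{extremal}. If $\chi(L)=p+1$, then $\ex(n,L)=e(T_{n,p})+o(n^2)$ by the Erd\H{o}s--Stone--Simonovits theorem. Exact values are known for comparatively few graphs.

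Throughout, $p\ge2$ and $H$ is a graph with at least one edge and no isolated vertices. Its \emph{blow-up} $H^{p+1}$ is formed by adding, for each edge, $p-1$ new vertices that extend this edge to a clique. Stars were treated by Erd\H{o}s, F\"uredi, Gould and Gunderson \cite{EFGG} and by Chen, Gould, Pfender and Wei \cite{CGPW}, and paths by Glebov \cite{Glebov}. Liu \cite{Liu} dealt with cycles for all $p$, and with two classes of trees for $p\ge3$. To state the later extensions of these two theorems, we introduce some notation.

The \emph{cost} of $X\subseteq V(H)$ is $\cost(X)=|X|+e(H-X)$. Let $q=q(H)$ be the least cost of an independent set, and call an independent set of cost $q$ \emph{optimal}. Put
$$\cB(H)=\{H[X]:\cost(X)<q\},\qquad h(n)=e(I_{q-1}\otimes T_{n-q+1,p}).$$
Let $\cE(n,p,H)$ consist of the graphs $Q\otimes T_{n-q+1,p}$, where $Q$ is an extremal graph for $\cB(H)$ on $q-1$ vertices. These are Yuan's parameters and graphs \cite{Yuan}, described directly in terms of $H$.

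\begin{theorem}[\cite{Yuan}]\label{yuan}
If $H$ is non-bipartite, $p\ge\chi(H)+1$ and $n$ is large, then $\cE(n,p,H)$ is the set of extremal graphs for $H^{p+1}$.
\end{theorem}

For a tree $T$, let $A$ and $B$ be its color classes, where $a=|A|\le|B|$, and let $k$ be the least degree in $A$. Suppose $k\ge2$. Let $b$ be the minimum of $d(y)-2$ over all $y\in B$ having at least two neighbors of degree $k$, and let $b=a$ if there is no such $y$. Set
$$\gamma_1=\binom{a-1}{2}+\left\lfloor\frac{(k-1)(2k-1)}{2}\right\rfloor,\qquad \gamma_2=\ex(a-1,S_b)+k(k-1)\quad(\text{for }b\ge1).$$
Define $\gamma(T)=\max\{\gamma_1,\gamma_2\}$ if $k$ is odd and $b\ge1$, and $\gamma(T)=\gamma_1$ otherwise. The work of Wang, Hou, Liu and Ma \cite{WHLM} and of Chi and Yuan \cite{CY} completed the following result.

\begin{theorem}[\cite{CY,Liu,WHLM}]\label{oldtrees}
Let $T$ be a tree, $p\ge3$ and $n$ large. Then $\ex(n,T^{p+1})-h(n)$ equals $\ex(q-1,\cB(T))$ if $k=1$, and $\gamma(T)$ if $k\ge2$.
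\end{theorem}

Both theorems require $p>\chi(H)$. For smaller $p$ we know only of results on particular families, such as matchings, stars, paths, cycles, keyrings \cite{NKSZ} and lollipops \cite{ZYN}. Zhu and Chen \cite{ZC} replaced the edges of an arbitrary tree by odd cycles, but they allow triangles only on pendant edges.

Our first result extends Theorem~\ref{yuan} to the next two values of $p$. A graph is \emph{$(p+1)$-critical} if it is not $p$-colorable but all its proper subgraphs are.

\begin{theorem}\label{main}
Let $\Delta=\Delta(H)$ and $q=q(H)$, and suppose that one of the following holds:

(i) $\chi(H)\le p$, $q\ge\Delta$, and some optimal set is not a vertex cover;

(ii) $p\ge3$, $H$ is $(p+1)$-critical, and $q\ge\frac32(\Delta-1)$.

\noindent Then, for large $n$, $\cE(n,p,H)$ is the set of extremal graphs for $H^{p+1}$. In particular, $\ex(n,H^{p+1})=h(n)+\ex(q-1,\cB(H))$.
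\end{theorem}

\begin{rmk}
The last condition in (i) is automatic when $H$ is non-bipartite. Since $q\ge e(H)/\Delta$, the inequalities in (i) and (ii) exclude only finitely many graphs for each $\Delta$.

They also hold for every regular non-bipartite graph. A set avoiding a vertex $x$ has cost at least $d(x)$, so $q\ge\Delta$ whenever two vertices of maximum degree are adjacent. If $H$ is non-bipartite and $\Delta$-regular on $v$ vertices, then $q=\frac v2+(\Delta-1)(\frac v2-\alpha(H))$ and $\frac v2-\alpha(H)\ge\max\{\frac12,\Delta-\frac v2\}$. The first bound gives $q\ge\frac32(\Delta-1)$ when $v\ge2\Delta-2$, and the second gives it otherwise.
\end{rmk}

For $t\ge4$ we have $q(K_t)=\binom{t-1}{2}+1$ and $K_2\in\cB(K_t)$. Together with the easy Proposition~\ref{smallp} below, this gives the following. Its first assertion was proved in \cite{Yuan} for $p\ge t+1$.

\begin{cor}
Let $t\ge4$, $m=\binom{t-1}{2}$ and $n$ large. The unique extremal graph for $K_t^{p+1}$ is $I_m\otimes T_{n-m,p}$ if $p\ge t-1$, and $T_{n,t-1}$ if $2\le p\le t-2$.
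\end{cor}

Our second result concerns the value $p=2$, which is missing from Theorem~\ref{oldtrees}.

\begin{theorem}\label{trees}
Let $p=2$. For every tree $T$ there is an integer $c(T)$ such that $\ex(n,T^3)=h(n)+c(T)$ for all large $n$. Moreover:

(i) if $k=1$ and some optimal set contains a vertex of degree at most $q+1$, then $c(T)=\ex(q-1,\cB(T))$ and $\cE(n,2,T)$ is the set of extremal graphs;

(ii) if $k\ge2$ and some $z\in A$ of degree $k$ has distance more than $2$ from at least $\frac k2-1$ vertices of $A$, then $c(T)=\gamma(T)$.
\end{theorem}

\begin{rmk}
Parts (i) and (ii) cover all but finitely many trees of each maximum degree. They include both classes in \cite{Liu}, namely the trees with $k=1$ and $\alpha(T)=|B|$, for which $A$ is optimal, and the trees with $k=2$. Some hypothesis is needed in each part, because both formulas of Theorem~\ref{oldtrees} can fail for $p=2$. In (i) one cannot even replace $q+1$ by $q+3$; see Examples~\ref{ex1} and~\ref{ex2}. We do not have a formula for $c(T)$ for the remaining trees.
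\end{rmk}

Section~\ref{prel} explains what changes when $p\le\chi(H)$ and develops the tools. Theorems~\ref{main} and~\ref{trees} are proved in Sections~\ref{secmain} and~\ref{sectrees}. One step for critical graphs is left to the Appendix.

A few more terms will be needed. A \emph{transversal} of disjoint sets $R_1,\dots,R_p$ consists of one vertex from each. Two sets are \emph{completely joined} if all edges between them are present. Given a vertex partition, an edge is \emph{inner} if it lies within a class; inner neighbors and inner degrees are defined accordingly. We write $mF$ for $m$ disjoint copies of $F$. From now on $L=H^{p+1}$, $\ell=|V(L)|$ and $\Delta=\Delta(H)$.

\section{Motivation and History}\label{prel}

To \emph{split} $H$ on a set $U$ is to replace each $u\in U$ by $d(u)$ leaves, one for each edge at $u$. The \emph{decomposition family} $\cM(L)$ of Simonovits \cite{Sim74} consists, when $\chi(L)=p+1$, of the minimal graphs $M$ with $L\subseteq(M\cup I_\ell)\otimes K_{p-1}(\ell)$. Liu \cite{Liu} described $\cM(L)$ by splits when $p>\chi(H)$, and this was extended in \cite{NKSZ}. We need only the easy direction.

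\begin{lemma}[\cite{Liu,NKSZ}]\label{split}
If $H[U]$ is $(p-1)$-colorable and $F$ is obtained by splitting $H$ on $U$, then $|V(F)|\le\ell$ and $L\subseteq F\otimes K_{p-1}(\ell)$.
\end{lemma}

\noindent\textbf{Proof.}
Place $U$ in $K_{p-1}(\ell)$ according to a coloring. The clique of an edge $e$ consists of the corresponding edge of $F$ and one vertex from each class of $K_{p-1}(\ell)$. That vertex is an end of $e$ if the class contains one, and an unused vertex otherwise. This copy of $L$ contains $F$.
\qed\medskip

For $p>\chi(H)$ one may split every vertex, so $\cM(L)$ contains a matching. The proofs of Theorems~\ref{yuan} and~\ref{oldtrees} rest on this. For $p\le\chi(H)$, some vertex $v$ of $H$ has to lie in $M\cup I_\ell$. Each clique at $v$ has a second vertex there, so $\Delta(M)\ge d(v)$. Thus, if $H$ has minimum degree at least $3$, then $\cM(L)$ contains no linear forest, and the theorem of Simonovits \cite{Sim74} used in \cite{Liu,WHLM,ZYN} does not apply. Already for odd cycles and $p=3$ there is no matching in $\cM(L)$, although the arXiv version of \cite{Liu} uses one. Theorem~\ref{main} confirms the result stated there.

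The difference is not only one of method. At $p=\chi(H)$ even the linear term in Theorem~\ref{yuan} can be wrong, so the condition $q\ge\Delta$ cannot be dropped from Theorem~\ref{main}.

\begin{expl}
Obtain $H$ from $K_p(2)$ by adding vertices $x_1,\dots,x_p$, where $x_i$ is adjacent to all pairs of $K_p(2)$ except the $i$th and to $D$ new leaves. Then $\chi(H)=p$ and $q\le2p^2-p$. In the first class of $T_{n,p}$ put a $C_4$-free graph with maximum degree $D$ and $\frac{Dn}{2p}-O(1)$ edges.

Suppose the result contains $L$. The first class contains at most one whole pair of $K_p(2)$, and every other class meets at most one pair. So one pair, say the $i$th, lies in the first class, and every other class meets one of the other pairs. Hence $x_i$ lies in the first class, where it needs $d(x_i)>D$ inner neighbors. This is impossible. Therefore $\ex(n,L)-h(n)=\Omega(n)$ when $D>2(q-1)$.
\end{expl}

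In place of the decomposition theorem we use the stability results of Erd\H{o}s and Simonovits.

\begin{theorem}[\cite{Erdos,Sim68}]\label{stab}
Let $\chi(F)=r+1\ge3$. An $F$-free graph with $n$ vertices and at least $e(T_{n,r})-o(n^2)$ edges differs from $T_{n,r}$ in $o(n^2)$ edges. Every extremal graph for $F$ has minimum degree $(1-\frac1r-o(1))n$.
\end{theorem}

This disposes of the smallest values of $p$.

\begin{prop}\label{smallp}
If $p\le\chi(H)-2$ and $n$ is large, then $H^{p+1}$ and $H$ have the same extremal graphs.
\end{prop}

\noindent\textbf{Proof.}
Here $\chi(L)=\chi(H)\ge p+2$. By Theorem~\ref{stab}, any $p$ vertices of an extremal graph for $L$ have $\Omega(n)$ common neighbors. A copy of $H$ in it would extend greedily to $L$, so it is $H$-free. Conversely, $H$-free graphs are $L$-free.
\qed\medskip

From now on $H$ is $p$-colorable or $(p+1)$-critical, so $\chi(L)=p+1$. Most of our embeddings take place in the following graph.

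\begin{defn}
Take $I_w\otimes K_p(\ell)$, with classes $W,R_1,\dots,R_p$. For each $i$ and each $v\in R_i$, add $d_i$ new vertices, the \emph{helpers} of $v$. Join each of them to $v$ and to all of $R_j$ for every $j\ne i$. The resulting graph is $\Gamma(w;d_1,\dots,d_p)$.
\end{defn}

\begin{lemma}\label{key}
Let $S_0$ be an independent set of $H$ with $|S_0|\le w$, and let $H-S_0$ be properly colored with $1,\dots,p$. Call an edge of $H-S_0$ \emph{free} if $d_j\ge1$ for some color $j$ that appears on neither end. Discard the free edges and at most $w-|S_0|$ further edges of $H-S_0$. If the rest can be oriented so that every vertex of color $i$ has out-degree at most $d_i$, then $L\subseteq\Gamma(w;d_1,\dots,d_p)$.
\end{lemma}

\noindent\textbf{Proof.}
Place $S_0$ in $W$ and the vertices of color $i$ in $R_i$. \emph{Complete} each edge of $H$ by adding an unused vertex from every $R_i$ that it does not meet. As $L$ has only $\ell$ vertices, unused vertices are always available. An edge meeting $S_0$ has now become a $K_{p+1}$, and every other edge has become a transversal. To this transversal add a helper of its new vertex in $R_j$ if the edge is free, an unused vertex of $W$ if it is one of the further discarded edges, and an unused helper of its tail otherwise.
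\qed\medskip

The same construction explains the family $\cB(H)$; compare \cite{Yuan}.

\begin{lemma}\label{Bfree}
Let $Q$ have $q-1$ vertices and let $m\ge\ell$. Then $Q\otimes K_p(m)$ is $L$-free if and only if $Q$ is $\cB(H)$-free. In particular, $\ex(n,L)\ge h(n)$.
\end{lemma}

\noindent\textbf{Proof.}
Given a copy of $L$, let $X$ be the set of vertices of $H$ lying in $Q$. The clique of each edge of $H-X$ has one of its new vertices in $Q$. So $\cost(X)<q$ and $H[X]\subseteq Q$.

Conversely, let $H[X]\subseteq Q$ with $\cost(X)<q$. Then $X$ is not independent, hence not empty, so $H-X$ is $p$-colorable. Place $H-X$ in $K_p(m)$, complete all edges, and give each edge of $H-X$ an unused vertex of $Q$. The last assertion holds because every member of $\cB(H)$ has an edge.
\qed\medskip

The structure that we look for resembles the partition used in \cite{Liu}.

\begin{defn}
A \emph{frame} of $G$ is a partition $V(G)=W\cup Z_1\cup\dots\cup Z_p$ with $|W|=q-1$, together with sets $R_i\subseteq Z_i$ of size $\ell$ such that $N(v)=V(G)\setminus Z_i$ for all $v\in R_i$. Its \emph{gain} is the number of edges inside the $p+1$ parts minus the number of non-adjacent pairs in different parts.

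The \emph{excess} of an $n$-vertex graph $G$ is $e(G)-h(n)$. We call $G$ \emph{reduced} if it is $L$-free, its excess is non-negative, and its excess cannot be increased by deleting one vertex or the vertices of a $K_p$.
\end{defn}

The excess of a graph with a frame is at most the gain, with equality exactly when the sizes $|Z_i|$ differ by at most one. Note also that
$$h(n)=e(T_{n,p})+\frac{q-1}{p}\,n+O(1),\qquad h(n)-h(n-p)=(p-1)n+q-1-\binom p2,$$
and $h(n)-h(n-1)\ge(1-\frac1p)n-1$. So a large reduced graph has minimum degree at least $(1-\frac1p)n-1$, and each of its $p$-cliques $K$ satisfies
\begin{equation}\label{degsum}
\sum_{v\in K}d(v)\ge(p-1)n+q-1.
\end{equation}
In particular, $K$ has at least $q-1$ common neighbors.

\begin{lemma}\label{criterion}
Let a reduced graph $G$ contain $I_{q-1}\otimes K_p(\ell)$, with classes $W,R_1,\dots,R_p$. If no transversal of $R_1,\dots,R_p$ has a common neighbor outside $W$, then $G$ has a frame.
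\end{lemma}

\noindent\textbf{Proof.}
The degree sum of a transversal is at most $p(q-1)+(p-1)(n-q+1)$, and equality holds by \eqref{degsum}. So each $y\notin W$ is non-adjacent to exactly one vertex of every transversal, possibly $y$ itself. If $y$ is non-adjacent to a vertex of $R_i$, it is therefore adjacent to all of $R_j$ for $j\ne i$, and hence to no vertex of $R_i$. Put $y$ in $Z_i$.
\qed\medskip

The next lemma is a form of the progressive induction of Simonovits \cite{Sim68}.

\begin{lemma}\label{prog}
Suppose that every sufficiently large reduced graph has a frame. Then the gains of frames of $L$-free graphs have a maximum $c$. For large $n$ we have $\ex(n,L)=h(n)+c$, and every extremal graph has a frame of gain $c$ in which the sizes $|Z_i|$ differ by at most one.
\end{lemma}

\noindent\textbf{Proof.}
Let $\varphi(n)=\ex(n,L)-h(n)\ge0$. A large extremal graph either is not reduced or has a frame. In the latter case, deleting a transversal of $R_1,\dots,R_p$ preserves the excess. In both cases $\varphi(n)\le\max\{\varphi(n-1),\varphi(n-p)\}$, so $\varphi$ is bounded.

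Take an $L$-free graph with a frame of gain $g$; one exists by Lemma~\ref{Bfree}. Add to $Z_i$ a vertex joined to everything outside $Z_i$. This preserves the gain and creates no $L$, since in any copy the new vertex could be replaced by an unused vertex of $R_i$. Repeating this step gives $\varphi(n)\ge g$ for all large $n$. Hence $c$ exists, and $\varphi(n)\ge c$ for large $n$.

Suppose that a large extremal graph is not reduced. Make deletions that increase the excess for as long as possible. Since $\varphi$ is bounded, we reach after $O(1)$ steps a large reduced graph of excess greater than $c$. This is impossible, as that graph has a frame. So every large extremal graph has a frame, and its excess and gain both equal $c$.
\qed\medskip

Both proofs now have two stages. We first show that large reduced graphs have frames, because helpers would be more useful for embedding $L$ than the vertices of $W$ that they replace. Then we maximize the gain.

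\section{Proof of Theorem~\ref{main}}\label{secmain}

\begin{lemma}\label{release}
Let $d_1\ge\dots\ge d_p\ge0$ and $d_1\ge1$. Then $L\subseteq\Gamma(w;d_1,\dots,d_p)$ in each of the following cases:

(a) $H$ satisfies (i) of Theorem~\ref{main} and $w+\frac12\sum d_i\ge q-1$;

(b) $H$ satisfies (ii) of Theorem~\ref{main}, $w\ge1$ and $w+\sum d_i\ge q-1$.
\end{lemma}

\noindent\textbf{Proof.}
Fix an optimal set $S$ that is not a vertex cover. The vertices of $S$ and the edges of $H-S$ will be called \emph{items}; there are $q$ of them. In (a), fix a proper $p$-coloring of $H$. In (b), $S\ne\emptyset$ because $H$ has no leaf, and we fix $x\in S$ and a proper $p$-coloring of $H-x$.

We shall \emph{release} at least $q-w$ items, never including $x$. Then we apply Lemma~\ref{key}, letting $S_0$ consist of the unreleased vertices and discarding the unreleased edges. It remains to orient the non-free edges that are released or are incident with a released vertex.

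If three of the $d_i$ are positive, all edges are free. Suppose next that $d_1+d_2\ge\Delta$. Every non-free edge has an end of color $1$, and if $d_2=0$ we orient it away from that end. If $d_2\ge1$, the non-free edges join colors $1$ and $2$. By K\H{o}nig's theorem they split into $d_1+d_2$ matchings. Orient $d_1$ of these away from color $1$ and the others away from color $2$. In all these cases every item other than $x$ can be released. So assume that $d_i=0$ for $i\ge3$ and $d_1+d_2\le\Delta-1$.

Call an item other than $x$ \emph{eligible} unless it is a vertex of color $1$. An eligible item contributes at most one edge at any given vertex of color $1$. So any $d_1$ eligible items can be released, by orienting away from color $1$.

(a) Let $t=\lfloor(d_1+d_2)/2\rfloor$; we must release $t+1$ items. Name the colors so that at most half of $S$ has color $1$. Then at least $q/2>t$ items are eligible, and we are done if $t<d_1$. Otherwise $d_1=d_2=t$. Release an edge $e$ of $H-S$ and $t$ other eligible items. If $e$ is not free, it has an end of color $2$, and we orient it away from that end.

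(b) We must release $d_1+d_2+1$ items. Since $\chi(H-S)\ge p$, every two colors are joined by an edge of $H-S$. Fix one such \emph{special} edge for each of the $m=\binom p2\ge3$ pairs of colors. There are $q-1-m$ further items other than $x$. Label each by its color if it is a vertex, and by the color of one of its ends if it is an edge. Name the colors so that label $1$ is the rarest and label $2$ the next rarest. The number of eligible items is at least
$$m+\tfrac23(q-1-m)\ge\tfrac13(2q+1)>\Delta-1\ge d_1+d_2.$$
It therefore suffices to find $d_2+1$ eligible items that contribute only free edges, since we can then release $d_1$ more. If $d_2=0$, take the special edge joining colors $2$ and $3$. If $d_2\ge1$, we may use the items with label at least $3$ and all but one of the special edges. Their number is at least
$$m-1+\tfrac13(q-1-m)\ge\tfrac13(q+2)>\tfrac12(\Delta-1)\ge d_2,$$
as required.
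\qed\medskip

In the next two claims, $G$ runs through a sequence of reduced graphs whose order $n$ tends to infinity. We pass to subsequences when convenient. Neither claim uses the inequalities of Theorem~\ref{main}.

\begin{claim}\label{partition}
Fix $\varepsilon>0$. There are a partition $V(G)=V_1\cup\dots\cup V_p$ with $|V_i|=\frac np+o(n)$ and a set $X_0$ of $O(1)$ vertices with the following properties.

(a) Subsets of size $\Omega(n)$ of distinct classes contain pairwise completely joined subsets of any fixed size.

(b) Vertices of $X_0$ have at least $\varepsilon n$ neighbors in every class. All other vertices have inner degree less than $\varepsilon n$.

(c) A vertex of inner degree $m$ has at most $m+o(n)$ non-neighbors outside its class.
\end{claim}

\noindent\textbf{Proof.}
This is standard. Choose a partition with the fewest inner edges. By Theorem~\ref{stab} there are $o(n^2)$ of them. So the classes have size $\frac np+o(n)$ and only $o(n^2)$ pairs between classes are non-adjacent. This gives (a), and the minimum degree gives (c). Let $X_0$ consist of the vertices of inner degree at least $\varepsilon n$. Then (b) follows from the choice of the partition.

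Each vertex of $X_0$ is a common neighbor of at least an $\varepsilon^p$-fraction of all transversals. If $|X_0|\ge\lceil2\ell\varepsilon^{-p}\rceil$, averaging over this many vertices gives $\ell$ of them with $\Omega(n)$ common neighbors in every class. Then $L\subseteq K_{p+1}(\ell)\subseteq G$ by (a), a contradiction.
\qed\medskip

\begin{claim}\label{types}
Suppose $\chi(H)\le p$. There is a set $X$ of constant size such that each $G_i=G[V_i\setminus X]$ has maximum degree less than $\Delta$. There are also sets $U_i\subseteq V(G_i)$ of size $\Omega(n)$ such that all vertices of $U_i$ have the same neighborhood $Y_i$ in $X$ and the same degree $d_i$ in $G_i$, and
\begin{equation}\label{weight}
w+\tfrac12(d_1+\dots+d_p)\ge q-1,\qquad\text{where }w=|Y_1\cap\dots\cap Y_p|.
\end{equation}
Moreover $\Gamma(w;d_1,\dots,d_p)\subseteq G$, and if all $d_i$ are zero, then $G$ has a frame.
\end{claim}

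\noindent\textbf{Proof.}
Take $\varepsilon=1/(4p\ell)$. Splitting $H$ on the complement of one color class gives a star forest $F\subseteq\ell S_\Delta$. A copy of $F$ in $V_i\setminus X_0$ would have $\Omega(n)$ common neighbors in every other class. Claim~\ref{partition}(a) and Lemma~\ref{split} would then give $L\subseteq G$. So we obtain $X$ by adding to $X_0$ the vertices of a maximal family of disjoint copies of $S_\Delta$ in each $V_i\setminus X_0$. By Claim~\ref{partition}(c), every vertex outside $X$ has $o(n)$ non-neighbors outside its class.

Choose $v_i\in V(G_i)$ uniformly and independently. Let $\omega$ be the number of common neighbors of $v_1,\dots,v_p$ in $X$, and let $\sigma=\omega+\frac12\sum_id_{G_i}(v_i)$. Since $\sum_i|N(v_i)\cap X|\le(p-1)|X|+\omega$,
\begin{align*}
e(G)&\le e(T_{n-|X|,p})+\sum_{i}\sum_{v\in V(G_i)}\Big(|N(v)\cap X|+\tfrac12d_{G_i}(v)\Big)+O(1)\\
&\le e(T_{n-|X|,p})+\frac np\big((p-1)|X|+\mathbb{E}\sigma\big)+o(n)=e(T_{n,p})+\frac np\,\mathbb{E}\sigma+o(n).
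\end{align*}
As $e(G)\ge h(n)$, we get $\mathbb{E}\sigma\ge q-1-o(1)$. Now $\sigma$ is bounded and $2\sigma$ is an integer, so $\sigma\ge q-1$ with probability bounded away from zero. The pairs $(N(v_i)\cap X,d_{G_i}(v_i))$ take boundedly many values, which yields the sets $U_i$.

Choose $\ell$ vertices from each $U_i$, one at a time, each together with its neighbors in $G_i$. We require every new group to be disjoint from the earlier groups and completely joined to those in other classes. Each step excludes only $o(n)$ vertices. This gives $\Gamma(w;d_1,\dots,d_p)$ with $W=\bigcap Y_i$.

Lemma~\ref{key}, applied to an optimal set, shows that $w\le q-1$. If all $d_i$ are zero, then $w=q-1$ by \eqref{weight}. Every common neighbor of a transversal then lies in $X$, hence in $W$, and Lemma~\ref{criterion} applies.
\qed\medskip

\noindent\textbf{Proof of Theorem~\ref{main}.}
Every large reduced graph has a frame. Under (i), apply Claim~\ref{types} to a sequence of counterexamples; Lemma~\ref{release}(a) forces all $d_i$ to be zero, a contradiction. Under (ii), this is proved in the Appendix.

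Let $G$ be a large extremal graph, with the frame given by Lemma~\ref{prog}. By Lemma~\ref{Bfree}, its gain is at least $\ex(q-1,\cB(H))$, and $G[W]$ is $\cB(H)$-free. So it suffices to show that no $Z_i$ contains an edge. Then $G[W]$ is extremal for $\cB(H)$ and no edge between different parts is missing, that is, $G\in\cE(n,p,H)$. Fix an optimal set $S$ and an edge $uv$ of $H-S$, with $d(u)\le d(v)$.

\medskip
\noindent\textbf{Case 1:} $p\ge3$. Suppose $yy'$ is an edge in $Z_1$. Color $H-S$ properly with $p$ colors so that neither $u$ nor $v$ has color $1$. Embed as in Lemma~\ref{key}, using $W$ for the $q-1$ items other than $uv$. For the clique of $uv$ take $y$, $y'$ and a transversal of $R_2,\dots,R_p$ through $u$ and $v$. This gives $L\subseteq G$, a contradiction.

\medskip
\noindent\textbf{Case 2:} $p=2$. Now $H$ is bipartite. The next claim holds for every bipartite $H$ and every frame of an $L$-free graph. Let $\mu(y)$ be the number of non-neighbors of $y\in Z_1\cup Z_2$ in $W$.

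\begin{claim}\label{two}
(a) If $x$ belongs to an optimal set, then $\Delta(G[Z_i])<d(x)$ for $i=1,2$.

(b) If some optimal set is not a vertex cover and $y\in Z_i$ has a neighbor in $Z_i$, then $\mu(y)\ge(q+1)/2$.
\end{claim}

\noindent\textbf{Proof.}
(a) Let $S'$ be an optimal set containing $x$, and suppose that $y\in Z_1$ has $d(x)$ inner neighbors. Place $x$ at $y$ and $S'-x$ in $W$. Place $H-S'$ in $R_1\cup R_2$ according to a $2$-coloring of $H$, with the neighbors of $x$ in $R_2$. For the third vertices of the triangles, use the inner neighbors of $y$ on the edges at $x$, the rest of $W$ on the edges of $H-S'$, and $R_1\cup R_2$ on the edges at $S'-x$. This gives $L\subseteq G$.

(b) Take $S$, $u$, $v$ as above. Each edge at $u$ or $v$ either is an item or leads to one. These items are distinct because $H$ has no triangle. Hence $d(u)+d(v)-1\le q$, and $d(u)\le(q+1)/2$.

Suppose that $yy'$ is an edge in $Z_1$ and $y$ has $d(u)-1$ neighbors in $W$. Place $u$ at $y$ and the rest of $H-S$ in $R_1\cup R_2$, according to a $2$-coloring in which $u$ has color $1$. Use $y'$ for the triangle on $uv$. Assign the other $q-1$ items to distinct vertices of $W$, so that the $d(u)-1$ items arising from edges at $u$ go to neighbors of $y$. Completing the edges at $S$ gives $L\subseteq G$. Thus $\mu(y)\ge q-1-(d(u)-2)\ge(q+1)/2$.
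\qed\medskip

There is a non-empty optimal set, since a single vertex costs no more than $\emptyset$. Its vertices have degree at most $q+1$, so by (a) all inner degrees in $Z_1\cup Z_2$ are at most $q$. If $m>0$ vertices of $Z_1\cup Z_2$ have an inner neighbor, then by (b) the gain is at most
$$e(G[W])+\frac{mq}{2}-\frac{m(q+1)}{2}<\ex(q-1,\cB(H)),$$
a contradiction.
\qed

\section{Proof of Theorem~\ref{trees}}\label{sectrees}

In this section $p=2$ and $H=T$ is a tree. The existence of $c(T)$ follows from Lemma~\ref{prog} and the next lemma, which needs no condition on the degrees of $T$.

\begin{lemma}\label{treeframe}
Every sufficiently large reduced graph has a frame.
\end{lemma}

\noindent\textbf{Proof.}
Apply Claim~\ref{types} to a sequence of counterexamples, with $d_1\ge d_2$. Then $d_1\ge1$. If $d_2\ge1$, orient $T$ towards a root and apply Lemma~\ref{key} with $S_0=\emptyset$ to get $L\subseteq G$. So $d_2=0$, and \eqref{weight} gives $w+d_1\ge q$.

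Let $F=G[Y_2\cup V(G_1)]$. Every bounded subset of $V(F)$ has $\Omega(n)$ common neighbors in $U_2$. By Lemma~\ref{split}, $F$ contains no graph obtained by splitting $T$ on an independent set. Each $u\in V(G_1)$ has a neighbor $v\in U_2$, and $N(v)\subseteq V(F)$. Hence, by \eqref{degsum},
\begin{equation}\label{Fdeg}
d_F(u)\ge q-1\ \text{ for all }u\in V(G_1),\qquad\text{while}\qquad d_F(u)=w+d_1\ge q\ \text{ for }u\in U_1.
\end{equation}
Fix an optimal set $S$. We shall reach a contradiction by embedding in $F$ a split of $T$ on a subset of $S$. The subset is chosen as the embedding proceeds.

Root $T$ at a vertex outside $S$. Call a non-root vertex \emph{primary} if its parent is outside $S$. The primary vertices are the vertices of $S$ and the lower ends of the edges of $T-S$, so there are $q$ of them. Let $t^*$ be a deepest one, and move the root to the parent of $t^*$. For the new root there are again $q$ primary vertices. The vertex $t^*$ is one of them, and none of its descendants is. Order $V(T)$ so that parents precede their children and $t^*$ is the last primary vertex.

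We may assume that each vertex of $Y_2$ has either $\Omega(n)$ or $o(n)$ neighbors in $G_1$. Those of the first kind are \emph{hubs}. A vertex of $G_1$ is \emph{fresh} if, in $G_1$, it has distance more than $3|V(T)|$ from all vertices used so far and from all neighbors of non-hubs of $Y_2$. Since $G_1$ has bounded degree, all but $o(n)$ of its vertices are fresh at every stage. So $U_1$ and the neighborhood of every hub always contain fresh vertices.

Map the root to a fresh vertex of $U_1$. For each later vertex $t$, with parent $s$, choose $f(t)$ by the following rules.
\begin{enumerate}
\item If $f(s)$ is a hub, let $f(t)$ be a fresh neighbor of $f(s)$.
\item If $f(s)$ is not a hub and $s\in S$, let $f(t)$ be a fresh vertex of $U_1$. Use one of its neighbors in $G_1$ as an extra leaf representing $s$.
\item If $f(s)$ is not a hub and $s\notin S$, let $f(t)$ be any unused neighbor of $f(s)$ in $F$.
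\end{enumerate}
This embeds the split of $T$ on the set of those $s\in S$ for which $f(s)$ is not a hub. We have to check that rule 3 can always be applied.

The used vertices of $G_1$ form \emph{clusters}, each grown from a fresh vertex along fewer than $|V(T)|$ edges of $G_1$. By freshness, no edge joins two clusters, and no edge joins a cluster to a non-hub of $Y_2$. Consider an application of rule 3. Here $t$ is primary; let $j$ be the number of primary vertices before it. Let $\Sigma$ consist of the used hubs and the cluster of $f(s)$. It contains $f(s)$ and all its used neighbors.

Every member of $\Sigma$ is the image of a primary vertex, except possibly the first vertex of the cluster and an extra leaf added with it by rule 2. If that leaf exists and represents $x\in S$, then $f(x)$ is the image of a primary vertex and lies outside $\Sigma$. In either case $|\Sigma|\le j+1$, so $f(s)$ has at most $j$ used neighbors. If $t\ne t^*$, then $j\le q-2$. If $t=t^*$, then $j=q-1$ and $f(s)\in U_1$. By \eqref{Fdeg}, an unused neighbor exists.
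\qed\medskip

\noindent\textbf{Proof of Theorem~\ref{trees} (i).}
The only independent vertex covers of $T$ are $A$ and $B$. If one of them is optimal, then $q=a$, and deleting a leaf from $A$ gives another optimal set. So some optimal set is not a vertex cover. Once frames are available, Case 2 in the proof of Theorem~\ref{main} uses only this fact and a vertex of degree at most $q+1$ in an optimal set. By Lemma~\ref{treeframe}, it applies here.
\qed\medskip

\noindent\textbf{Proof of Theorem~\ref{trees} (ii).}
Root $T$ in $B$ and match each vertex of $A$ to one of its children. This shows that every set has cost at least $a$, so $q=a$. Write $\kappa=k-1$, so that $\gamma_1=\binom{a-1}2+\kappa^2+\lfloor\kappa/2\rfloor$.

\medskip
\noindent\emph{Lower bound.} The constructions, and the count that verifies them, are those of \cite{WHLM}. Take $Q\otimes T_{n-a+1,2}$ and put a graph $J$ in the first class. For $\gamma_1$, let $Q=K_{a-1}$ and let $J$ have $2k-1$ vertices, maximum degree $\kappa$ and $\kappa^2+\lfloor\kappa/2\rfloor$ edges. For $\gamma_2$, where $k$ is odd and $b\ge1$, let $Q$ be extremal for $S_b$ and let $J=2K_k$. In both cases $\Delta(J),\nu(J)\le\kappa$, and a forest in $J$ has at most $2k-2$ edges.

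Suppose there is a copy of $T^3$. Let $A'$ be the set of vertices of $A$ lying outside $Q$, and let $t=|A'|\ge1$. Every triangle avoiding $Q$ contains an edge of $J$. If $t=1$, all triangles at the vertex of $A'$ avoid $Q$. They give a star or a matching with $k$ edges in $J$, which is impossible. So $t\ge2$.

Let $j$ vertices of $B$ lie in $Q$. They send at most $t+j-1$ edges of $T$ to $A'$, and $Q$ contains at most $t-1-j$ vertices of $V(T^3)\setminus V(T)$. Hence at most $2t-2$ triangles at $A'$ meet $Q$, and at least $(k-2)t+2$ avoid it. Choosing one edge of $J$ from each of the latter gives a forest. For $k=2$ this is impossible, as $e(J)=1$.

For $k\ge3$ it forces $t=2$ and equality throughout. The two vertices of $A'$ then have degree $k$ and a common neighbor $y\in B$ lying in $Q$. The forest has $2k-2$ edges and is disconnected, so it needs $2k$ vertices. This rules out the first construction. Also $y$ has at least $b$ neighbors in $Q$, which rules out the second.

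\medskip
\noindent\emph{Upper bound.} Let $G$ be $L$-free with a frame of gain $g$, and define $\mu$ as before. By Claim~\ref{two}(a), $\Delta(G[Z_i])\le\kappa$. Let $s\ge\frac k2-1$ be the number of vertices of $A$ at distance more than $2$ from $z$. Call $y\in Z_1\cup Z_2$ \emph{poor} if $\mu(y)>s$; then $\mu(y)\ge(\kappa+1)/2$. Obtain $J_i$ from $G[Z_i]$ by deleting all edges with two poor ends. Let $M$ be the number of non-adjacent pairs between $Z_1$ and $Z_2$, and let $\rho$ be the number of vertices with $\mu>0$. We deleted at most $\kappa/2$ edges per poor vertex, so
\begin{equation}\label{gain}
g\le e(G[W])+e(J_1)+e(J_2)-M-\rho/2.
\end{equation}

\begin{claim}\label{fan}
For $i=1,2$ we have $\nu(J_i)\le\kappa$, and $d_{J_i}(y)+\nu(J_{3-i}[N(y)\cap Z_{3-i}])\le\kappa$ for all $y\in Z_i$.
\end{claim}

\noindent\textbf{Proof.}
The first assertion follows from the second, applied to a vertex of $R_{3-i}$. Suppose the second fails. Extend the edges of $J_i$ at $y$ to triangles using distinct vertices of $R_{3-i}$, and join $y$ to the edges of the matching. We get $k$ triangles in $G-W$ that pairwise share only $y$. Each has a non-poor vertex other than $y$.

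Place $z$ at $y$ and its neighbors at these non-poor vertices. Exactly $a-1-s$ vertices of $T$ have distance $2$ from $z$, and a non-poor vertex has at least $a-1-s$ neighbors in $W$. So we can place them greedily in $W$ with the required adjacencies. Place the rest of $A$ in $W$ and the rest of $B$ in $R_1$. Every edge of $T-z$ has exactly one end in $W$, and can be completed to a triangle from $R_1\cup R_2$. Thus $L\subseteq G$, a contradiction.
\qed\medskip

Write $\nu_i=\nu(J_i)$. By the Tutte--Berge formula there is $X\subseteq Z_1$ with $\nu_1=|X|+\sum_Kj_K$, where $K$ runs over the components of $J_1-X$ and $j_K=\lfloor|V(K)|/2\rfloor$. The next estimate is adapted from \cite{EFGG} and \cite{ZC}.

\begin{claim}\label{both}
If $\nu_1,\nu_2\ge1$, then $e(J_1)+e(J_2)-M\le\kappa^2$.
\end{claim}

\noindent\textbf{Proof.}
Let $m(y)$ be the number of non-neighbors of $y\in Z_1$ in $Z_2$, and let $r=\kappa-\nu_2$. Claim~\ref{fan} gives $d_{J_1}(y)-m(y)\le r$. Hence $d_{J_1}(y)-m(y)/2\le\kappa-\nu_2/2$, which we use for $y\in X$. A component $K$ with $j_K=j$ satisfies
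$$e(K)-\tfrac12\sum_{y\in V(K)}m(y)\le\min\big\{\tfrac12(2j+1)r,\ j(2j+1)\big\}\le j(r+1),$$
by the first term when $r\le2j$ and by the second otherwise. Put $\eta_i=e(J_i)-M/2$. Summing, we get
$$\eta_1\le\nu_1\max\{\kappa-\nu_2/2,\ \kappa-\nu_2+1\}\le\nu_1\kappa.$$
Also $\eta_1\le0$ if $\nu_2=\kappa$, since then $r=0$. The symmetric bounds hold for $\eta_2$.

If some $\nu_i$ equals $\kappa$, then $\eta_1+\eta_2\le\kappa^2$. If $\nu_1,\nu_2\ge2$, then $\eta_1+\eta_2\le\kappa^2-(\kappa-\nu_1)(\kappa-\nu_2)\le\kappa^2$. In the remaining case $\nu_1+\nu_2\le\kappa$, and again $\eta_1+\eta_2\le\kappa^2$.
\qed\medskip

Suppose $g>\gamma_1$. By \eqref{gain} and Claim~\ref{both}, we may assume that $J_2$ has no edges. We now argue as for the bounds in \cite{CH,WHLM}. At most $\kappa|X|$ edges of $J_1$ meet $X$. Each component satisfies $e(K)\le\kappa j_K+\lfloor\kappa/2\rfloor$, and $e(K)>\kappa j_K$ requires $|V(K)|=2j_K+1\ge k$. Since $e(J_1)>\kappa^2+\lfloor\kappa/2\rfloor$, there are two components of the latter kind. As $\nu_1\le\kappa$, it follows that $k$ is odd, both components have $k$ vertices, and $J_1$ has no other edges.

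By \eqref{gain}, $2\big(k(k-1)-e(J_1)\big)+\rho<\kappa$. So the two components contain vertices $y_1$ and $y_2$ that are adjacent to the rest of their own component and to all of $W$.

We claim that $\Delta(G[W])<b$. This is clear if $b=a$. Otherwise let $y\in B$ have degree $b+2$ and neighbors $z_1,z_2$ of degree $k$. Suppose that some vertex of $G[W]$ has degree at least $b$, and place $y$ there. Place $A-\{z_1,z_2\}$ in the rest of $W$, with the neighbors of $y$ adjacent to $y$. Place $z_i$ at $y_i$ and $B-y$ in $R_2$. The $\kappa$ edges from $z_i$ to $B-y$ extend to triangles using the component of $y_i$, and all other edges extend using $R_1\cup R_2$. So $L\subseteq G$, which proves the claim.

Finally $k\ge3$, so $s\ge1$ and $W\ne\emptyset$. Hence $b\ge1$, and \eqref{gain} gives $g\le\gamma_2$.
\qed\medskip

We close this section by showing that neither formula of Theorem~\ref{oldtrees} holds for all trees when $p=2$. Recall that one edge from each of several triangles of $T^3$ gives a forest.

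\begin{expl}\label{ex1}
Let $j\ge1$ and $D\ge2j+4$. Start from an edge $uv$ and give each of $u,v$ another $j$ neighbors. Let $S$ be the set of these $2j$ vertices, and attach $D-1$ leaves to each of them. In the resulting tree $k=1$, $q=2j+1$, $S$ is the only optimal set, and $\cB(T)=\emptyset$. So $\cE(n,2,T)=\{H(n,2,q)\}$.

Let $W$ be the set of $2j$ dominating vertices of $H(n,2,q)$. Turn $D-1$ vertices of one class into a clique $K$, and delete all edges between $K$ and some $j+1$ vertices of $W$. The number of edges grows by $(D-1)(D-q-3)/2$.

Suppose the new graph contains $T^3$, with $t$ vertices of $S$ outside $W$. If $t=0$, the triangle on $uv$ avoids $W$, so $u$ or $v$ lies in $K$. It needs $j$ neighbors in $W$ but has only $j-1$. If $t\ge1$, consider the $tD$ triangles at these $t$ vertices. The set $W$ has $t$ vertices not occupied by $S$. The vertices $u,v$ together lie in $t$ of the triangles, and any other vertex outside $S$ lies in at most one. So at most $2t-1$ of the triangles meet $W$. The others give a forest in $K$, whence $tD\le2t-1+D-2$, which is false.

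Thus the conclusion of Theorem~\ref{trees}(i) fails for $D\ge q+3$. Moreover, $c(T)$ is unbounded already among trees with $q=3$.
\end{expl}

\begin{expl}\label{ex2}
Let $A=\{z,z'\}$, where $d(z)=k\ge4$ and $d(z')=D>k$ is odd. In one class of $H(n,2,2)$ put a $(k-1)$-regular graph $J$ on $D-1$ vertices, and delete the edges between $J$ and the dominating vertex.

In a copy of $T^3$, $z'$ must be that vertex, since otherwise $J$ would contain a forest with $D-1$ edges. So every triangle at $z$ contains an edge of $J$. As $\Delta(J)<k$, the vertex $z$ lies in the other class and all its neighbors lie in $J$. But one of them is adjacent to $z'$, a contradiction. Hence $c(T)\ge(D-1)(k-3)/2$, which exceeds $\gamma(T)$ for large $D$.
\end{expl}

\appendix
\section*{Appendix}

Here we show that large reduced graphs have frames when $H$ satisfies (ii) of Theorem~\ref{main}. We use the product form of the canonical Ramsey theorem of Erd\H{o}s and Rado.

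\begin{theorem}[\cite{ER}]\label{canon}
For all $p,m$ there is $N$ with the following property. For every function $f$ on a product $R_1\times\dots\times R_p$ of $N$-sets, there are $m$-sets $R_i'\subseteq R_i$ and $\Lambda\subseteq\{1,\dots,p\}$ such that, on $R_1'\times\dots\times R_p'$, we have $f(\mathbf{u})=f(\mathbf{v})$ if and only if $u_i=v_i$ for all $i\in\Lambda$.
\end{theorem}

To deduce this from the usual form, identify each $R_i$ with $\{1,\dots,N\}$, restrict $f$ to increasing tuples, and cut a canonical set of size $pm$ into $p$ consecutive blocks.

\medskip
\noindent\textbf{Proof that frames exist under (ii).}
Let $N$ be a large constant, and let $G$ run through a sequence of reduced graphs without frames, with $n\to\infty$. Passing to a subsequence, we are in one of two cases.

\medskip
\noindent\textbf{Case 1:} $I_1\otimes K_p(N)\subseteq G$. Let its classes be $\{x_0\},R_1,\dots,R_p$. As $G$ is $K_\ell$-free, Ramsey's theorem lets us shrink the $R_i$ to large independent sets. By \eqref{degsum}, each transversal $\mathbf v$ has distinct common neighbors $f_1(\mathbf v)=x_0,f_2(\mathbf v),\dots,f_{q-1}(\mathbf v)$. None of them lies in $\bigcup R_i$. Apply Theorem~\ref{canon} to the functions $f_j$ in turn. We obtain index sets $\Lambda_j$, and may assume that $|R_i|=\ell q^2$.

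Suppose $|\Lambda_j|\ge2$ for some $j$. Place a vertex $x$ of $H$ at $x_0$, place $H-x$ in $\bigcup R_i$ according to a $p$-coloring, and complete all edges. The transversals of different edges share at most one vertex, so $f_j$ takes distinct values on them. Adding these values to the transversals of the edges of $H-x$ gives $L\subseteq G$. So $|\Lambda_j|\le1$ for all $j$.

Let $W$ be the set of values of the constant functions $f_j$, and let $d_i$ be the number of $j$ with $\Lambda_j=\{i\}$. Then $w=|W|\ge1$ and $w+\sum d_i=q-1$. A function with $\Lambda_j=\{i\}$ is an injection on $R_i$, and we take its value at $v\in R_i$ as a helper of $v$. The values of the $f_j$ on any one transversal are distinct. So no helper lies in $W$, and two helpers can coincide only if they belong to different vertices of the same $R_i$. By injectivity, each vertex shares a helper with fewer than $q^2$ others. Shrinking each $R_i$ to a suitable $\ell$-set, we obtain $\Gamma(w;d_1,\dots,d_p)\subseteq G$. By Lemma~\ref{release}(b), all $d_i$ are zero and $w=q-1$.

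Suppose a transversal has a common neighbor $y\notin W$. Let $S$ be an optimal set. Use this transversal and $y$ as the clique of one edge of $H-S$, and use $W$ for the other $q-1$ items as in Lemma~\ref{key}. This gives $L\subseteq G$. So there is no such $y$, and $G$ has a frame by Lemma~\ref{criterion}, a contradiction.

\medskip
\noindent\textbf{Case 2:} $I_1\otimes K_p(N)\not\subseteq G$. Apply Claim~\ref{partition} with $\varepsilon=1/(4pN)$. By its parts (a) and (b), $X_0=\emptyset$. A vertex and $N$ of its inner neighbors would have $\Omega(n)$ common neighbors in each other class, again giving $I_1\otimes K_p(N)$. So each $G_i=G[V_i]$ has maximum degree less than $N$, and every vertex has $o(n)$ non-neighbors outside its class. Consequently, if each $G_i$ contains $\Omega(n)$ disjoint copies of a fixed graph $F_i$, then a greedy choice gives
\begin{equation}\label{join}
\ell F_1\otimes\dots\otimes\ell F_p\subseteq G.
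\end{equation}
Below, $F_i=K_1$ unless stated otherwise.

We have $q>\Delta$. For $\Delta\ge4$ this follows from $q\ge\frac32(\Delta-1)$. For $\Delta=3$ it follows from the bound $q\ge1+\binom p2$, obtained in the proof of Lemma~\ref{release}(b). Therefore
$$\sum_ie(G_i)\ge e(G)-e(T_{n,p})\ge\frac{\Delta n}{p}-O(1).$$
We may assume that $e(G_1)\ge\dots\ge e(G_p)$ and that each $e(G_i)$ is $\Omega(n)$ or $o(n)$. Fix an edge $uv$ of $H$ and a proper $p$-coloring of $H-uv$. The vertices $u$ and $v$ have the same color, which we call $2$.

Suppose first that $e(G_2)=\Omega(n)$. If also $e(G_3)=\Omega(n)$, take $F_1=F_2=F_3=K_2$ in \eqref{join}. Otherwise $G_1$ has average degree at least $\Delta-o(1)$. It then has $\Omega(n)$ vertices of degree at least $\Delta$, and we take $F_1=S_\Delta$ and $F_2=K_2$. Place $uv$ on a copy of $F_2$ and complete it using the other classes. Treat the remaining edges as in Lemma~\ref{key}, regarding each copy of $F_i$ as a vertex with its helpers. With the first choice all these edges are free. With the second, the non-free ones are oriented away from color $1$. In both cases $L\subseteq G$.

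Finally, suppose $e(G_2)=o(n)$, so that $e(G_1)\ge(\Delta-o(1))|V_1|$. Let $F_1$ be the double star whose two adjacent centers have degree $\Delta$. Every graph with $m$ vertices and more than $(\Delta-1)m$ edges contains $F_1$. Indeed, repeatedly deleting vertices of degree less than $\Delta$ leaves a subgraph with minimum degree at least $\Delta$ and a vertex of degree at least $2\Delta-1$. That vertex and any of its neighbors can serve as the centers.

Since $G_1$ has bounded degree, it follows that $G_1$ contains $\Omega(n)$ disjoint copies of $F_1$. Splitting $H$ on all vertices whose color is not $2$ gives a subgraph of $\ell F_1$. So \eqref{join} and Lemma~\ref{split} yield $L\subseteq G$, a contradiction.
\qed

\end{document}
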